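\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The Large Mass Limit of the Anharmonic Correction\\
in the Bound State Soliton Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\medskip

We determine the interaction between the mesons in the bound state soliton
model of the hyperons in the limit of large meson mass $m$, to all orders in
the meson number and with the deformation of the soliton included. When the
decay constant scales as $\sqrt m$, the anharmonic correction for cascade-type
hyperons is negative and grows as $m^{3/4}$, with a coefficient that we give in
closed form. This replaces the earlier estimate of a decrease as $m^{-1/2}$.
The quartic meson terms alone are repulsive and fall as $m^{-1/4}$. The leading
terms of all orders sum to an attractive Gross--Pitaevskii equation, and the
branch of bound states turns back at a meson number proportional to
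$N_c\,m^{-5/4}$.

\section*{1. Introduction}

In the bound state approach of Callan and Klebanov [1,2] a hyperon is an
$SU(2)$ soliton that carries $n$ mesons with strangeness, charm or bottom [3].
The mesons are normally treated as independent harmonic fluctuations, in recent
work as well [4]. Their mutual interaction enters the masses of the cascade-type
($n=2$) and $\Omega$-type ($n=3$) hyperons at order $1/N_c$, which is also the
order of the hyperfine splitting.

Bj\"ornberg, Dannbom and Riska [5] estimated this interaction from the terms
quartic in the meson field, with the soliton held fixed and with Pari's
stabilizing term [6]. They obtained a negative correction of at most 10\%, a
figure that is quoted in later work [7]. They also argued that the correction
falls as $m^{-1/2}$ when the decay constant obeys $f\propto\sqrt m$. Westerberg
and Klebanov [8] found the complete $1/N_c$ correction for the rigid rotator,
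where it stays bounded as $m\to\infty$, and left the bound state calculation
open. In models with heavy quark symmetry it is known that a heavy meson sits at
the centre of the soliton [9], and doubly heavy baryons have been built by
binding a preformed meson pair there [10]. We know of no treatment of the large
mass limit in which the soliton responds to the mesons.

Here we solve that problem for the Lagrangian of ref.~[5], for the Skyrme
Lagrangian, and for all mixtures of the two. We construct solutions of the full
$SU(3)$ field equations and find their limit for large $m$ and $f\ge f_\pi$,
$ef/m\to0$. The mesons gather in a small region at the centre of the soliton
and compress it. The resulting attraction is of the same order in $N_c$ as the
quartic terms, and for $f\propto\sqrt m$ it exceeds them by a factor
proportional to $m$. We obtain the two- and three-meson energies in closed form,
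eqs.~(4.2)--(4.4), and the leading term of every higher order from eq.~(3.16).
The results are asymptotic in $m$. They rest on the usual assumption that the
$SU(2)$ soliton is stable, and they use no numerical input.

Section 2 defines the anharmonic energy. The large mass limit of the field
equations is derived in section 3. Section 4 gives the consequences for the
hyperons and the comparison with ref.~[5], and section 5 discusses the scope of
the results.

\section*{2. The anharmonic energy}

\subsection*{2.1 The Lagrangian}

We measure lengths in units of $1/ef_\pi$ and energies in units of $ef_\pi$. The
pion mass is denoted by $\mu$, and $\chi=f/f_\pi$. The action is
$e^{-2}\int d^4x\,{\cal L}$, where, with $L_\nu=U^\dagger\partial_\nu U$,
$$
\begin{aligned}
{\cal L}={}&-\frac14{\rm Tr}\,L_\nu L^\nu
+\frac z{32}{\rm Tr}\,[L_\nu,L_\rho][L^\nu,L^\rho]\\
&+\frac{1-z}{16}\left\{{\rm Tr}(L_\nu L_\rho){\rm Tr}(L^\nu L^\rho)
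-({\rm Tr}\,L_\nu L^\nu)^2\right\}+{\cal L}_{SB}+{\cal L}_{WZ},
\end{aligned}\eqno(2.1)
$$
$$
\begin{aligned}
{\cal L}_{SB}={}&\frac{\mu^2}2{\rm Re}(U_{11}+U_{22}-2)
+\Big(\chi^2m^2-\frac{\mu^2}2\Big){\rm Re}(U_{33}-1)\\
&+\frac{\chi^2-1}2{\rm Re}(U\partial_\nu U^\dagger\partial^\nu U)_{33},
\end{aligned}\eqno(2.2)
$$
and ${\cal L}_{WZ}$ is the Wess--Zumino term. We allow $0\le z\le1$. The model
of ref.~[5] has $z=0$ and the Skyrme model has $z=1$. The $1/N_c$ expansion is
taken at fixed $N_ce^2$, $\mu$, $m$ and $\chi$.

The soliton is the hedgehog $u_0=\exp(i\vec\tau\cdot\hat r\,\theta)$, whose
smooth profile decreases from $\pi$ to $0$ with initial slope
$\theta'(0)=-\lambda<0$. In terms of $p=-\theta'$ and $s=\sin\theta/r$ the
profile equation reads
$$
r(1+2s^2)p'=-2p+2s\cos\theta\,(p^2-1-s^2)-\mu^2r^2s.\eqno(2.3)
$$
We make two assumptions.
\begin{itemize}
\item[(A)] $0<\mu\le3/4$. The parameters of ref.~[5] with the physical pion
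mass give $\mu\simeq0.4$.
\item[(B)] The second variation of the static $SU(2)$ energy at $u_0$ is
positive apart from the six zero modes of translation and rotation.
\end{itemize}
Assumption (B) underlies the standard quantization of the soliton and agrees
with numerical studies of its vibrations [11]. We do not prove it.

All eight fields are kept by writing
$$
U=V\begin{pmatrix}u\,e^{i\eta}&0\\0&e^{-2i\eta}\end{pmatrix}\equiv VU_l,\qquad
V=\exp i\begin{pmatrix}0&w\\w^\dagger&0\end{pmatrix},\qquad
u=e^{-i\vec\tau\cdot\vec\varphi}u_0.\eqno(2.4)
$$
For $\eta=0$ this is the Callan--Klebanov form with meson doublet $M$, where
$w=\sqrt2\sqrt u\,M/f$. Unlike $M$, the field $w$ is regular at the origin. The
traces in (2.1) do not change if $L_\nu$ is replaced by
$X_\nu=V^\dagger\partial_\nu V+\partial_\nu U_l\,U_l^\dagger$, and
$$
(U\partial_\nu U^\dagger\partial^\nu U)_{33}=-(VX_\nu X^\nu)_{33}\,e^{-2i\eta}.
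\eqno(2.5)
$$

We consider stationary fields, for which $w\propto e^{-i\omega t}$ while
$\vec\varphi$ and $\eta$ are static. Define
$$
\partial_iu_0\,u_0^\dagger=-i\vec\tau\cdot\vec R_i,\qquad
g_{ij}=\vec R_i\cdot\vec R_j,\qquad T=g_{ii}=p^2+2s^2.
$$
The known harmonic Lagrangian [1,2,5] then takes the form
$$
{\cal L}_2=\tfrac12\left[(\chi^2+\gamma T)\omega^2+2\sigma\omega-\chi^2m^2\right]|w|^2
-\tfrac12a_{ij}\partial_iw^\dagger\partial_jw+\dots,\eqno(2.6)
$$
$$
\gamma=1-\tfrac34z,\qquad a_{ij}=\chi^2\delta_{ij}+\gamma(T\delta_{ij}-g_{ij}),
\qquad\sigma=\tfrac14N_ce^2B^0,
$$
where $B^0\ge0$ is the baryon density. After partial integration the omitted
terms contain at most one derivative of $w$. Their coefficients are smooth, of
size $O(\chi^2)$, and independent of $\omega$ and $m$.

The $\omega^2$ term in (2.6) has this form for every static $u$. The linear
change of $T$ is $2\vec R_i\cdot\partial_i\vec\varphi$, so there is a cubic vertex
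$$
{\cal L}_3=\gamma\omega^2|w|^2\,\vec R_i\cdot\partial_i\vec\varphi.\eqno(2.7)
$$

\subsection*{2.2 The multimeson energies}

For stationary fields the Lagrangian is a functional
$L_\omega=e^{-2}\int d^3x\,{\cal L}$, whose critical points solve the field
equations. They have meson number $n=\partial L_\omega/\partial\omega$ and energy
$E=n\omega-L_\omega$, so that $dE/dn=\omega$ along a family of solutions. On the
family that branches off the soliton in the lowest meson mode we write
$$
E(n)=M_{sol}+\omega_0n+\sum_{k\ge2}\Delta_k\frac{n^k}{k!}.\eqno(2.8)
$$
By the usual semiclassical counting, $\Delta_k\propto N_c^{1-k}$ is the sum of
the tree graphs with $k$ incoming and $k$ outgoing mesons. It is therefore the
$k$-meson interaction energy at leading order in $1/N_c$.

The stationary fields describe a soliton that does not rotate. Adding the usual
rotational energy gives the masses through order $1/N_c$,
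$$
M_{sol}+\omega_0n+\frac{(\vec J_R+c\vec J_m)^2}{2\Lambda}+\tfrac12n(n-1)\Delta_2.
\eqno(2.9)
$$
Here $\vec J_R$ and $\vec J_m$ are the rotor and meson spins, $\Lambda$ is the
moment of inertia and $c$ is the hyperfine constant. At this order loops only
shift $M_{sol}$ and $\omega_0$. Thus $\Delta_2$ is the complete anharmonic
correction for the cascade hyperons, and the constant $\bar c$ of ref.~[8] is
$c^2+4\Lambda\Delta_2$.

Let $w_1$ be the harmonic mode normalized to $n=1$. A small change of the
Lagrangian shifts $E$ at fixed $n$ by minus the shift of $L_\omega$ at fixed
$\omega$. Hence
$$
\Delta_2=-2L^{(4)}[w_1]-\langle j,{\cal H}^{-1}j\rangle.\eqno(2.10)
$$
Here $L^{(4)}$ is the part of $L_\omega$ that is quartic in $w$, $j$ is the
source that $w_1$ provides for $(\vec\varphi,\eta)$, and ${\cal H}$ is the static
Hessian of these fields. Both terms are of order $1/N_c$. Only the first was
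considered in ref.~[5].

\section*{3. The limit of large meson mass}

Throughout this section $\chi\ge1$ and $\chi/m\to0$. All constants are
independent of $m$ and $\chi$.

\subsection*{3.1 The centre of the soliton}

By (2.6) a heavy meson is drawn to the maximum of $T$. Inserting
$\theta=\pi-\lambda r+\theta_3r^3+\dots$ in (2.3), and writing $K=1+2\lambda^2$, gives
$$
\theta_3=\frac{\lambda}{10K}\left[\tfrac23\lambda^2(2+\lambda^2)+\mu^2\right]>0,
$$
$$
T=3\lambda^2-\beta r^2+O(r^4),\qquad
\beta=\frac{\lambda^2[2\lambda^2(1+\lambda^2)+\mu^2]}{K}.\eqno(3.1)
$$
We now show that this maximum is the only global one. Let $\theta(r_0)=\pi/2$.

{\it The region $r\le r_0$.} For small $r>0$ we have $p<\lambda$. At a first
point with $p=\lambda$ we would have $s<\lambda$ and $\cos\theta\le0$. The right
side of (2.3) would then be at most $-2\lambda+2s<0$, whereas $p'\ge0$ at such a
point. Hence $p,s<\lambda$ and $T<3\lambda^2$ on $(0,r_0]$. It follows that
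$r_0>\pi/2\lambda$, so that $s\le(2\lambda/\pi)\sin\theta$ for $r\ge r_0$.

{\it The region $\pi/4\le\theta\le\pi/2$.} Here (2.3) gives
$$
(p\sin\theta)'=s\,rp'-p^2\cos\theta\le-\frac{p^2\cos\theta}{1+2s^2}\le0.
$$
Thus $p\le\lambda/\sin\theta$ and $T\le(2+8/\pi^2)\lambda^2<2.82\lambda^2$.

{\it The region $\theta\le\pi/4$.} Put $x=\mu r$ and $q=rp-(2+x)\theta$. From
(2.3) and $0\le\sin2\theta\le2\theta$ we get
$$
(1+2s^2)rq'\ge(1+x)rp-(2+x+x^2)\theta+2s^2[(3+x)rp-(1+x)\theta].
$$
The right side is positive wherever $q\ge0$. If $q$ were nonnegative at some
point, $rp$ would eventually stay above a positive constant, and $\theta$ would
tend to $-\infty$. So $q<0$, which gives $p<\lambda+\pi\mu/4$ and
$$
T<(\lambda+\pi\mu/4)^2+4\lambda^2/\pi^2<2.94\max(1,\lambda^2),
$$
where (A) has been used.

It remains to exclude $\lambda<1$. In that case $T<3$ everywhere, and so
$2p^2s^2+s^4\le T^2/3\le T$. This contradicts the virial identity
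$$
\int d^3x\,(2p^2s^2+s^4)=\int d^3x\,[T+6\mu^2(1-\cos\theta)].
$$
We conclude that, for some constant $C$,
$$
3\lambda^2-T(r)\ge C^{-1}\min(r^2,1).\eqno(3.2)
$$

We shall also need the stiffness of the soliton at its centre. The derivative
part of the static $SU(2)$ energy density is
$\frac12T+\frac14(T^2-g_{ij}g_{ij})$, which is an elastic energy [12]. At the
origin $R_i^b=\lambda\delta_i^b$. Replacing this by
$\lambda\delta_i^b+\partial_i\varphi^b$ and integrating by parts gives the
quadratic terms
$$
\tfrac12(1+\lambda^2)(\partial_i\varphi^b)^2+\tfrac12\lambda^2(\nabla\cdot\vec\varphi)^2.
\eqno(3.3)
$$
The centre is thus an isotropic medium with longitudinal modulus $K$.

\subsection*{3.2 The scaled Lagrangian}

Define
$$
d_0=\chi^2+3\gamma\lambda^2,\quad a_0=\chi^2+2\gamma\lambda^2,\quad
\omega_*=\frac{\chi m}{\sqrt{d_0}},\quad
\ell=\left(\frac{a_0}{\gamma\beta\omega_*^2}\right)^{1/4}.\eqno(3.4)
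$$
For $z=1$ and $\lambda\simeq2$, $\omega_*$ is the large mass meson energy of
ref.~[13]. Up to bounded factors $\omega_*\sim m$ and $\ell^2\sim\chi/m$, so
$\ell\to0$. We set $\vec x=\ell\vec y$ and
$$
w=w_*\Psi(\vec y),\quad w_*^2=\frac{K\beta\ell^2}{2\gamma\lambda^2\omega_*^2},\qquad
\vec\varphi=\frac{\beta\ell^3}{2\lambda}\vec\Phi(\vec y),\qquad
\eta=\frac{\ell^3}{\chi}Y(\vec y).\eqno(3.5)
$$
The frequency is replaced by a parameter $\varepsilon$, which is kept bounded:
$$
d_0\omega^2+2\sigma(0)\omega-\chi^2m^2=a_0\varepsilon/\ell^2.\eqno(3.6)
$$
Then $\omega/\omega_*=1+O(\ell^2)$.

Regard $\Psi$, $\nabla\Psi$, $\ell\vec\Phi$, $\nabla\vec\Phi$, $m\ell Y$ and
$\nabla Y$ as variables of order one. The original fields then have the sizes
$$
\omega w\sim\ell,\quad w\sim\frac{\ell^3}\chi,\quad
\partial_iw,\ \partial_i\eta\sim\frac{\ell^2}\chi,\quad
\eta\sim\frac{\ell^4}{\chi^2},\quad
\vec\varphi,\ \partial_i\vec\varphi\sim\ell^2.\eqno(3.7)
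$$
The linear terms of $L_\omega$ vanish because $u_0$ is a solution. The quadratic
terms do not mix the three fields, since ${\cal L}$ is even in $w$, and is even in
$\eta$ at $w=0$. The terms of higher degree fall into four classes.

\begin{itemize}
\item[(a)] The heavy mass term and the two-derivative terms with time
derivatives. With $\alpha=|w|$ their sum is exactly
$$
\tfrac12\omega^2\sin^2\!\alpha\,[1+(\chi^2-1)\cos\alpha\cos2\eta]
+(\chi^2m^2-\tfrac12\mu^2)(\cos\alpha\cos2\eta-1).\eqno(3.8)
$$
The nonquadratic part is $O(\chi^2m^2(\alpha^2+\eta^2)^2)=O(\ell^8)$.

\item[(b)] Four-derivative terms with time derivatives. These have bounded
coefficients and contain $(\omega w)^2\sim\ell^2$. The cubic ones are (2.7) and
a vertex of the form
$\omega^2w^\dagger\vec\tau\cdot\vec R_iw\,\partial_i\eta$. All others have at
least two further small factors and are $O(\ell^6)$.

\item[(c)] The Wess--Zumino term. Its five-form vanishes at $w=0$, so
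contracting $w$ to zero turns it into a local density with exactly one time
derivative. The nonquadratic terms contain $\omega w$ and at least two further
small factors. They are $O(\ell^5)$.

\item[(d)] The remaining terms, which have no time derivatives. The coefficient
is either bounded or proportional to $\chi^2-1$. In the second case (2.5) shows
that at least two of the factors are $w$, $\partial_iw$ or $\partial_i\eta$. In
both cases the terms are $O(\ell^6)$.
\end{itemize}

We divide ${\cal L}$ by $a_0w_*^2/\ell^2=K\beta^2\ell^4/2\lambda^2$ and drop the
soliton mass. The result is
$$
-\tfrac12\Psi^\dagger h_\ell\Psi-\frac1{4K}\vec\Phi\cdot{\cal E}_\ell\vec\Phi
-\tfrac12Y{\cal Y}_\ell Y
+\frac{|\Psi|^2}{2\lambda}\vec R_i(\ell\vec y)\cdot\partial_i\vec\Phi
+F_i\partial_iY+O(\ell).\eqno(3.9)
$$
The remainder is analytic and at least cubic in the variables of order one, with
smooth and uniformly bounded coefficients. The functions $F_i$ are quadratic in
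$\Psi$, with coefficients of the same kind. The operator ${\cal E}_\ell$ is the
scaled pion Hessian. The quadratic form of ${\cal Y}_\ell$ is bounded above and
below by multiples of $\int[(\nabla Y)^2+m^2\ell^2Y^2]$, as follows from
(2.1), (2.5) and (3.8). Finally,
$$
h_\ell=-\partial_i\frac{a_{ij}(\ell\vec y)}{a_0}\partial_j
+[1+O(\ell^2)]W_\ell-\varepsilon+O(\ell),\qquad
W_\ell=\frac{3\lambda^2-T(\ell y)}{\beta\ell^2}.\eqno(3.10)
$$
Here $O(\ell)$ is a first order operator. By (3.2), the variation of $\sigma$
with $r$ is contained in the term $O(\ell^2)W_\ell$.

\subsection*{3.3 Elimination of the pion and $\eta$ fields}

We use the Sobolev spaces $H^k$ in the variable $\vec y$. Since $H^2$ is an
algebra, the remainder in (3.9) is controlled by $\|\Psi\|_{H^3}$ and the norms
$$
\|\vec\Phi\|_\pi=\|\nabla\vec\Phi\|_{H^2}+\ell\|\vec\Phi\|_{H^2},\qquad
\|Y\|_\eta=\|\nabla Y\|_{H^2}+m\ell\|Y\|_{H^2}.
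$$

For the moment we restrict $\vec\varphi$ to be orthogonal to the six zero modes,
and solve its equation up to a combination of them. The quartic energy is a sum
of squares of minors of the matrix $R_i^b$, so the pion Hessian is strongly
elliptic. At infinity it tends to $-\nabla^2+\mu^2$. By (A) and (B) it is
therefore coercive in $H^1$ on the restricted space. After scaling this says that
the form of ${\cal E}_\ell$ controls
$\int[(\nabla\vec\Phi)^2+\ell^2\vec\Phi^2]$, uniformly in $\ell$. Its
coefficients have uniformly bounded derivatives, so differentiating twice gives
$$
\|\vec\Phi\|_\pi\le C\|(\ell^2-\nabla^2)^{-1/2}{\cal E}_\ell\vec\Phi\|_{H^2}.
\eqno(3.11)
$$
The same estimate holds for $Y$, with $m\ell$ in place of $\ell$.

Let $\Psi$ lie in any fixed ball of $H^3$. For small $\ell$ the equations for
$\vec\Phi$ and $Y$ are then solved by contraction, and the solutions are analytic
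and even in $\Psi$. The source of $Y$ is $\partial_iF_i+O(\ell)$ with $F_i$
bounded in $H^3$. Since $1/m\ell=O(\ell)$, we have $\|Y\|_\eta=O(\ell)$. The
meson equation becomes
$$
h_\ell\Psi={\cal T}_\ell(|\Psi|^2)\Psi+O(\ell),\eqno(3.12)
$$
with a remainder that is odd and at least cubic in $\Psi$, and is $O(\ell)$ in
$H^1$. The linear map ${\cal T}_\ell$ is defined by
$$
{\cal T}_\ell(\rho)=\lambda^{-1}\vec R_i\cdot\partial_i\vec\Phi,\qquad
{\cal E}_\ell\vec\Phi=-K\lambda^{-1}\partial_i(\vec R_i\rho).
$$
By (3.11) it is uniformly bounded on $H^2$.

We claim that ${\cal T}_\ell(\rho)\to\rho$ in $H^2$ for each $\rho$. It is enough
to take $\rho$ smooth and rapidly decreasing. With the coefficients frozen at the
origin, (3.3) gives the equation
$$
-(1+\lambda^2)\nabla^2\vec\Phi-\lambda^2\nabla(\nabla\cdot\vec\Phi)=-K\nabla\rho.
$$
Its solution $\vec\Phi_0=\nabla\nabla^{-2}\rho$ lies in $H^3$ and has
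$\nabla\cdot\vec\Phi_0=\rho$. Insert $\vec\Phi_0$ in the exact equation. The error
has the form $\partial_i\vec A_i+\ell\vec B$, where $\vec A_i\to0$ and $\vec B$
converges in $H^2$. Both parts tend to zero in the norm on the right of (3.11).
For the second part this follows by dominated convergence in momentum space,
because $\ell/(\ell^2+k^2)^{1/2}\to0$. Removing the zero mode components changes
$\vec\Phi_0$ by $O(\ell)$ in $\|\cdot\|_\pi$. The claim follows.

The deformation of the soliton thus acts as a contact attraction. This is the
mechanism that is familiar from centres of dilatation in an isotropic solid
[14] and from the self-trapping of electrons by acoustic phonons [15].

\subsection*{3.4 The meson equation}

Let $G_\ell=(h_\ell+C)^{-1}$ with $C$ large. The potential $W_\ell$ is
nonnegative, and its derivatives of second and higher order are uniformly
bounded. Hence $|\nabla W_\ell|^2\le CW_\ell$. Differentiating the equation then
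shows that $G_\ell:H^k\to H^{k+2}$ is uniformly bounded for $k=0,1,2$.

Locally $h_\ell$ tends to $h_0=-\nabla^2+y^2-\varepsilon$. By (3.2),
$W_\ell\ge C^{-1}\min(y^2,\ell^{-2})$, so functions of bounded energy cannot
escape to infinity. As in the standard harmonic approximation [16],
$G_\ell\to G_0$ in norm on $L^2$. Interpolation gives convergence in norm from
$H^2$ to $H^3$.

Now write (3.12) as the fixed point problem
$$
\Psi=G_\ell\,[\,C\Psi+{\cal T}_\ell(|\Psi|^2)\Psi+O(\ell)\,]
$$
in $H^3$. The right side is analytic and uniformly bounded on balls. Its limit
corresponds to the Gross--Pitaevskii equation
$$
(-\nabla^2+y^2-|\Psi|^2)\Psi=\varepsilon\Psi.\eqno(3.13)
$$
At a fixed smooth and decaying $\Psi$ the derivative of the right side also
converges in norm. The reason is that multiplication by $\Psi$ is compact from
$H^3$ to $H^2$, which turns the strong convergence of ${\cal T}_\ell$ into norm
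convergence. The implicit function theorem therefore applies uniformly in
$\ell$. Every solution of (3.13) that is nondegenerate apart from symmetries is
the limit of solutions of (3.12).

The symmetries are treated as follows. Let $\psi_0=\pi^{-3/4}e^{-y^2/2}$. Grand
spin rotations and the flavour phase act on $\int\psi_0\Psi\in{\mathbb C}^2$ as
$U(2)$. We impose $\int\psi_0\Psi=(\tau,0)$ with $\tau>0$, using three Lagrange
multipliers. The $U(2)$ orbit is transverse to this constraint, so invariance of
$L_\omega$ makes the multipliers vanish. The six multipliers of section 3.3 vanish
for the same reason. Indeed, translations and isorotations change $\vec\varphi$ by
the zero modes plus terms that tend to zero in $L^2$. We thus obtain solutions of
all the field equations.

To include the bifurcation point, put $\Psi=\tau\tilde\Psi$ and divide (3.12) by
$\tau$. The equation for $(\tilde\Psi,\varepsilon)$ is analytic in $\tau^2$. For
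$\tau=0$ and $\ell\to0$ it has the solution $\tilde\Psi=(\psi_0,0)$,
$\varepsilon=3$. The constrained linearization there is invertible, because the
oscillator ground state is simple. Hence $\tilde\Psi$ and $\varepsilon$ are
analytic in $\tau^2$ on a disc that does not depend on $\ell$, and they converge
on it as $\ell\to0$. At $\tau=0$ this is the lowest harmonic mode, because (2.6)
increases with $\omega$ for $\omega>0$. It has $w(0)\ne0$, and so is the usual
$P$-state in terms of $M$.

Finally, (3.6) and $n=\partial L_\omega/\partial\omega$ give
$$
\frac{d\omega}{d\varepsilon}=\frac\Omega2[1+o(1)],\qquad
\frac n{n_*}=[1+o(1)]\,{\cal N},\qquad{\cal N}=\int d^3y\,|\Psi|^2,\eqno(3.14)
$$
where the oscillator spacing and the scale of the meson number are
$$
\Omega=\frac{a_0}{d_0\omega_*\ell^2},\qquad
n_*=\frac{d_0\omega_*w_*^2\ell^3}{e^2}
=\frac{d_0K\beta\ell^5}{2e^2\gamma\lambda^2\omega_*}.\eqno(3.15)
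$$
Let $\bar\varepsilon({\cal N})$ be the eigenvalue of (3.13) on the branch that
starts at $\bar\varepsilon(0)=3$. We have shown that
$$
\omega(n)-\omega_0=\frac\Omega2\left[\bar\varepsilon(n/n_*)-3+o(1)\right]
$$
uniformly on a fixed complex disc in $n/n_*$. Cauchy's formula then gives the
main result: for every $k\ge2$,
$$
\boxed{\ \Delta_k=\frac{\Omega}{2n_*^{\,k-1}}
\left[\bar\varepsilon^{\,(k-1)}(0)+o(1)\right]
\quad\hbox{as }\chi/m\to0,\ \chi\ge1.\ }\eqno(3.16)
$$

\section*{4. The correction for heavy hyperons}

\subsection*{4.1 Two and three mesons}

Let $\psi_j$ be the radial oscillator state with eigenvalue $3+4j$, and let
$v_j=\int\psi_j\psi_0^3$. The Laguerre integrals give $v_0=(2\pi)^{-3/2}$ and
$v_j^2=v_0^2\,4^{-j}(3/2)_j/j!$. To second order, the functional
$\int(|\nabla\Psi|^2+y^2|\Psi|^2-\frac12|\Psi|^4)$ at fixed ${\cal N}$ has the
stationary value
$$
3{\cal N}-\tfrac12v_0{\cal N}^2-{\cal N}^3\sum_{j\ge1}\frac{v_j^2}{4j}.
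$$
The sum equals $\frac14v_0^2\int_0^{1/4}[(1-x)^{-3/2}-1]\,dx/x$. Differentiating
with respect to ${\cal N}$ we get
$$
\bar\varepsilon=3-v_0{\cal N}-\frac b4v_0^2{\cal N}^2+\dots,\qquad
b=4\sqrt3-6+6\ln\frac4{2+\sqrt3}.\eqno(4.1)
$$
The constant $b\simeq1.34$ is known from the theory of trapped atoms [17].

Eq.~(3.16) now gives the correction for the cascade hyperons and the three-meson
force in the $\Omega$-type hyperons:
$$
\Delta_2=-\frac{e^2\gamma^2\lambda^2\omega_*^2}{(2\pi)^{3/2}K\,d_0^2\,\ell^3}\,[1+o(1)],
\eqno(4.2)
$$
$$
\Delta_3=-b\,\frac{\Delta_2^2}{\Omega}\,[1+o(1)].\eqno(4.3)
$$
Both are negative. The only properties of the soliton profile that enter are
$\lambda$ and $\mu$.

In the limit considered in ref.~[5], $\kappa=m/\chi^2$ is held fixed. Then
$\ell\simeq(\gamma\kappa\beta m)^{-1/4}$ and
$\Omega\simeq(\gamma\kappa\beta/m)^{1/2}$, and in units of $ef_\pi$
$$
\boxed{\ \Delta_2\simeq-\frac{e^2\lambda^2\beta^{3/4}(\gamma\kappa)^{11/4}}
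{(2\pi)^{3/2}(1+2\lambda^2)}\;m^{3/4}.\ }\eqno(4.4)
$$
In the same limit $m^{-(5k-7)/4}\Delta_k$ converges for every $k$. The
coefficient in (4.4) is larger by a factor $4^{11/4}$ for Pari's stabilizing term
than for Skyrme's. The powers of $m$ are collected in Table I.

\subsection*{4.2 The quartic terms alone}

We next isolate the first term of (2.10), again at fixed $\kappa$. By (3.7) the
quartic terms outside class (a) are smaller than those in it by at least a factor
$\ell^2$. At $\eta=0$, and without the negligible $\mu^2$ term, the quartic part
of (3.8) is
$$
-\left[\left(\frac{\chi^2}6+\frac{\chi^2-1}4\right)\omega^2
-\frac{\chi^2m^2}{24}\right]|w|^4\;\simeq\;-\frac38\chi^2m^2|w|^4.\eqno(4.5)
$$
The normalized mode has $|w_1|^2\simeq e^2\psi_0^2/\chi^2m\ell^3$. Therefore
$$
-2L^{(4)}[w_1]\simeq\frac{3e^2}{4(2\pi)^{3/2}\chi^2\ell^3}
\simeq\frac{3e^2\kappa(\gamma\kappa\beta)^{3/4}}{4(2\pi)^{3/2}}\;m^{-1/4}.\eqno(4.6)
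$$
This contribution is repulsive. As a check, for $\chi=1$ and $\omega=m$ the left
side of (4.5) gives a contact potential $\delta^3(\vec x)/4f^2$ in ordinary units.
That is the repulsive scattering length $m/16\pi f^2$ of current algebra [18].

Ref.~[5] has a different sign and power for the quartic terms, for the following
reasons.
\begin{itemize}
\item The quartic mass term that follows from (2.2) is $m^2(M^\dagger M)^2/6f^2$.
The coefficient in eq.~(2.24) of ref.~[5] is four times larger.
\item The terms with time derivatives keep their sign there in the passage to the
Hamiltonian. By the argument leading to (2.10), all quartic terms change sign.
\item The estimate of the power uses an exponential wave function of range
$(m^2-\omega^2)^{-1/2}\propto m^{-1/2}$. The wave function actually tends to a
Gaussian of width $\ell\propto m^{-1/4}$.
\end{itemize}
The first two points apply at all meson masses.

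\subsection*{4.3 The turning point}

The solutions can be followed beyond the disc in which (3.16) was derived. For
each $\varepsilon<3$, the equation (3.13) has a unique positive radial solution
$\psi$ of finite energy [19]. Up to normalization it is the radially decreasing
minimizer of
$$
J_\varepsilon=\min\ \frac{\int[|\nabla\psi|^2+(y^2-\varepsilon)\psi^2]}
{(\int\psi^4)^{1/2}},
$$
and so it depends continuously on $\varepsilon$.

To use section 3.4 we need the nondegeneracy of $\Psi=(\psi,0)$. In three of the
four real components the linearized operator is $h_0-\psi^2$. Its kernel is
spanned by $\psi$, which gives the $U(2)$ orbit. In the fourth component it is
${\cal A}=h_0-3\psi^2$. For angular momentum one,
${\cal A}(-\psi')=2y\psi>0$ with $-\psi'\ge0$. Hence ${\cal A}$ is positive in
this partial wave and in all higher ones.

For the radial sector we use the Pohozaev identity of Shioji and Watanabe [20].
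The function
$$
Q=\tfrac12y^{8/3}\left[\psi'^2-(y^2-\varepsilon)\psi^2+\tfrac12\psi^4\right]
+\tfrac23y^{5/3}\psi\psi'+\tfrac19y^{2/3}\psi^2
$$
vanishes at $0$ and $\infty$ and satisfies
$$
Q'=y^{-1/3}\left(\tfrac2{27}+\tfrac23\varepsilon y^2-\tfrac53y^4\right)\psi^2.
$$
The bracket changes sign once, so $Q>0$. Suppose that $v$ is a radial zero mode
of ${\cal A}$ with $v(0)>0$. Since $\psi$ is a minimizer, ${\cal A}$ has exactly
one negative eigenvalue, and $v$ has exactly one node. The identity
$(y^2\psi^2(v/\psi)')'=-2y^2\psi^3v$ then gives $(v/\psi)'<0$. Let $\delta Q$ be
the linear variation of $Q$ along $v$. The function $2(v/\psi)Q-\delta Q$ vanishes
at both ends, but its derivative is $2(v/\psi)'Q<0$. This contradiction shows that
there is no radial zero mode.

For small $\ell$, solutions of the full field equations therefore exist on any
given compact interval of $\varepsilon<3$, and on it
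$n/n_*\to{\cal N}(\varepsilon)$ uniformly. By local uniqueness they join the
branch of section 3.4.

Eq.~(3.13) implies $(3-\varepsilon){\cal N}\le J_\varepsilon^2$. Gaussian trial
functions give $J_\varepsilon=O(3-\varepsilon)$ for $\varepsilon\to3$ and
$J_\varepsilon=O(|\varepsilon|^{1/4})$ for $\varepsilon\to-\infty$. Thus
${\cal N}$ tends to zero at both ends and has a finite maximum ${\cal N}_c$. As
the frequency is lowered from $\omega_0$, the meson number rises to
$$
n_c=[{\cal N}_c+o(1)]\,n_*\eqno(4.7)
$$
and then turns back. At fixed $\kappa$,
$$
n_c\simeq\frac{{\cal N}_c\,(1+2\lambda^2)}
{2e^2\lambda^2\beta^{1/4}(\gamma\kappa)^{9/4}}\;m^{-5/4}\ \propto\ N_c\,m^{-5/4}.
\eqno(4.8)
$$
The number ${\cal N}_c$ is the collapse threshold of a trapped Bose condensate
with attractive interaction. Its published numerical value [21] is
${\cal N}_c\simeq8\pi\times0.575$, which corresponds to
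$n_c\simeq0.46\,\Omega/|\Delta_2|$.

\section*{5. Discussion}

The anharmonic correction does not die out for heavy mesons. For
$f\propto\sqrt m$ it falls as $m^{-1/4}$ relative to the total meson energy, but
that ratio does not control the harmonic approximation. The binding energy
$m-\omega_0$ tends to the constant $3\gamma\kappa\lambda^2/2$, and the level
spacing $\Omega$ tends to zero. By (3.16) the expansion parameter is
$n/n_*\sim n|\Delta_2|/\Omega\propto n\,m^{5/4}/N_c$. The harmonic description
therefore requires $m\ll(N_c/n)^{4/5}$. At large $N_c$ this condition fails before
the meson becomes as heavy as the soliton. The effect is absent from refs.~[5,8]
because it is due to a deformation of the soliton on the short scale $\ell$.

The results have several limitations. They are of leading order in $1/N_c$ for
each $\Delta_k$, and the turning point is a classical statement, which describes
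the quantum states only when $n_c\gg1$. We have not determined which state takes
over beyond it. The formulae are asymptotic in $m$. With the parameters of
ref.~[5], $\ell$ is still about $1/3$ for the $B$ meson, so we make no numerical
prediction for the $\Xi$, $\Xi_{cc}$ or $\Xi_{bb}$ masses. Such a prediction would
need both terms of (2.10), with the corrections noted in section 4.2. Finally, the
results concern the pseudoscalar Lagrangian (2.1). Whether models with explicit
heavy vector mesons [9] behave in the same way remains to be studied.

\section*{References}
\begin{enumerate}
\item C.G. Callan and I. Klebanov, Nucl. Phys. {\bf B262} (1985) 365
\item C.G. Callan, K. Hornbostel and I. Klebanov, Phys. Lett. {\bf B202} (1988) 269
\item M. Rho, D.O. Riska and N.N. Scoccola, Z. Phys. {\bf A341} (1992) 343
\item M. Tanaka, Y. Yamaguchi and M. Harada, arXiv:2611.30698
\item M. Bj\"ornberg, K. Dannbom and D.O. Riska, arXiv:hep-ph/9405339
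\item G. Pari, Phys. Lett. {\bf B261} (1991) 347
\item Y. Oh, Phys. Rev. {\bf D75} (2007) 074002, arXiv:hep-ph/0702126
\item K.M. Westerberg and I.R. Klebanov, Phys. Rev. {\bf D50} (1994) 5834,
arXiv:hep-ph/9406383
\item E. Jenkins, A.V. Manohar and M.B. Wise, Nucl. Phys. {\bf B396} (1993) 27, 38
\item M. Bander and A. Subbaraman, arXiv:hep-ph/9407309
\item S.B. Gudnason and C. Halcrow, Phys. Rev. {\bf D98} (2018) 125010,
arXiv:1811.00562
\item N.S. Manton, Commun. Math. Phys. {\bf 111} (1987) 469
\item M. Bj\"ornberg and D.O. Riska, Nucl. Phys. {\bf A549} (1992) 537
\item J.D. Eshelby, Solid State Physics {\bf 3} (1956) 79
\item D. Emin and T. Holstein, Phys. Rev. Lett. {\bf 36} (1976) 323
\item B. Simon, Ann. Inst. H. Poincar\'e {\bf A38} (1983) 295
\item P.R. Johnson, E. Tiesinga, J.V. Porto and C.J. Williams, New J. Phys.
{\bf 11} (2009) 093022, arXiv:0812.1387
\item S. Weinberg, Phys. Rev. Lett. {\bf 17} (1966) 616
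\item M. Hirose and M. Ohta, J. Differential Equations {\bf 178} (2002) 519
\item N. Shioji and K. Watanabe, J. Differential Equations {\bf 255} (2013) 4448;
Calc. Var. Partial Differential Equations {\bf 55} (2016) 32
\item P.A. Ruprecht, M.J. Holland, K. Burnett and M. Edwards, Phys. Rev.
{\bf A51} (1995) 4704; A. Gammal, T. Frederico and L. Tomio, Phys. Rev.
{\bf A64} (2001) 055602
\end{enumerate}

\bigskip
\centerline{\bf Table I}
\medskip

Leading powers of the meson mass, from eqs.~(3.4), (3.15), (4.2), (4.3) and (4.7).

\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & $f\propto\sqrt m$ & $f$ fixed\\ \hline
width $\ell$ of the meson wave function & $m^{-1/4}$ & $m^{-1/2}$\\
level spacing $\Omega$ & $m^{-1/2}$ & $m^{0}$\\
two-meson energy $\Delta_2$ & $-m^{3/4}$ & $-m^{7/2}$\\
three-meson energy $\Delta_3$ & $-m^{2}$ & $-m^{7}$\\
meson number $n_c$ at the turning point & $m^{-5/4}$ & $m^{-7/2}$\\ \hline
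\end{tabular}
\end{center}

\end{document}
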